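# A short spatial proof of Rehren's theorem on canonical tensor product subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rehren showed that two extensions of finite systems of endomorphisms to a common factor $M$ give an irreducible subfactor $N_1\otimes N_2^{\rm opp}\subset B$ with coupling matrix $\dim\operatorname{Hom}(\alpha^1_\lambda,\alpha^2_\mu)$. We construct $B$ directly from bimodule intertwiners on $L^2(M)$. The proof uses no Q-systems, recoupling matrices, traces or dimension formulas, and it does not assume the Longo–Rehren construction. We then check that the result is exactly Rehren's subfactor.

## 1. The theorem and earlier proofs

As usual in sector theory, factors are σ-finite, and homomorphisms between them are unital, normal and $*$-preserving. We write $\operatorname{Hom}(\rho,\sigma)$ for the set of $t$ in the target factor with $t\rho(\cdot)=\sigma(\cdot)t$. The symbol $\odot$ denotes the algebraic tensor product, and $\otimes$ the von Neumann tensor product.

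Let $N\subset M$ be type III factors, of any index. A *closed $N$-system* is a set $\Delta$ of mutually inequivalent irreducible endomorphisms of $N$ of finite dimension such that:

- $\Delta$ contains $\mathrm{id}$ and a conjugate of each of its elements;
- every product of two elements is equivalent to a finite direct sum of elements.

An *extension* of $\Delta$ to $M$ assigns to each $\lambda\in\Delta$ an endomorphism $\alpha_\lambda$ of $M$ of finite dimension such that, for $\lambda,\mu,\nu\in\Delta$,

$$\text{(E1)}\ \ \alpha_\lambda|_N=\lambda,\qquad\qquad \text{(E2)}\ \ \operatorname{Hom}(\nu,\lambda\mu)\subset\operatorname{Hom}(\alpha_\nu,\alpha_\lambda\alpha_\mu).$$

**Theorem** (Rehren [R, Theorem 1.4]). *Let $N_1,N_2\subset M$ be type III factors. For $i=1,2$, let $\alpha^i$ be an extension to $M$ of a finite closed $N_i$-system $\Delta_i$. Then there are a type III factor $B$ and an irreducible inclusion $\iota:A=N_1\otimes N_2^{\rm opp}\to B$ with dual canonical endomorphism*

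$$\bar\iota\iota\simeq\bigoplus_{\lambda\in\Delta_1,\ \mu\in\Delta_2}Z_{\lambda,\mu}\;\lambda\otimes\mu^{\rm opp},\qquad Z_{\lambda,\mu}=\dim\operatorname{Hom}(\alpha^1_\lambda,\alpha^2_\mu).$$

*In particular, $A\subset B$ is a canonical tensor product subfactor with coupling matrix $Z$.*

### Previous results

*The original proof.* Rehren writes down a Q-system by explicit coefficients. He verifies associativity, the Frobenius relation and isometry in three computations with standard left inverses and unitary changes of basis. He then applies Longo's reconstruction theorem [L2].

*The modular case.* For $\alpha$-induction from a non-degenerate braiding, Kawahigashi [K] identified the subfactor as the dual of a Longo–Rehren subfactor. In the same setting, Bischoff, Kawahigashi and Longo [BKL] identified its Q-system as a full centre. These descriptions do not cover general extensions.

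*The categorical route.* The shortest general argument that I can assemble from the literature is as follows. The rule $\beta\mapsto\alpha^1_\lambda\beta\,\overline{\alpha^2_\mu}$ defines a module C\*-category. The internal endomorphism algebra [O] of its simple object $\mathrm{id}_M$ has the required multiplicities. This algebra is a Q-system by Neshveyev and Yamashita [NY, Theorem A.1 and its proof]; see also [JP]. Longo's theorem then gives $B$. Here one must set up a coherent unitary action using a duality functor, and the main work lies in the two quoted theorems.

*The diagonal case.* The case $N_1=N_2=M$, $\Delta_1=\Delta_2$ is due to Longo and Rehren [LR]. Kawahigashi, Longo and Müger [KLM, Appendix A] observed that it can also be obtained from the $*$-algebra generated on $L^2(M)$ by $M$, $M'$ and the standard implementations of the endomorphisms. They use the calculus of [GL, Appendix A] to see that these operators satisfy the explicit Longo–Rehren relations. Their construction is close to Popa's symmetric enveloping algebra [P].

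### What is new

The contribution of this paper is the proof. I take from [KLM] and [P] the idea of working algebraically on $L^2(M)$ and completing afterwards. Expansions in charged intertwiners are familiar from [LR] and [ILP], and the relations in Step 5 are those of [L2].

The new point is to use the *whole spaces of bimodule intertwiners* instead of particular operators with known relations. These spaces have dimensions $Z_{\lambda,\mu}$. Hypotheses (E1) and (E2) show at once that they span a $*$-algebra over $N_1\odot N_2^{\rm opp}$, so no structure constant has to be found or checked. An elementary independence lemma gives an expectation, a one-line identity gives positivity, and $B$ is obtained as a weak closure inside $A$.

Thus the proof needs neither Rehren's computations nor either of the two theorems behind the categorical route. It also needs no standard implementations or standard solutions of the conjugate equations. The whole proof is Section 3. Section 4 is a supplement.

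## 2. Standard facts

We use the following basic facts about sectors [L1, LRo].

**(S1) Conjugates.** A homomorphism $\rho$ between infinite factors has finite dimension and conjugate $\bar\rho$ if and only if there are $R\in\operatorname{Hom}(\mathrm{id},\bar\rho\rho)$ and $\bar R\in\operatorname{Hom}(\mathrm{id},\rho\bar\rho)$ with

$$\rho(R^*)\bar R=1,\qquad R^*\bar\rho(\bar R)=1.$$

Then Frobenius reciprocity holds: $\operatorname{Hom}(\rho,\sigma)\cong\operatorname{Hom}(\mathrm{id},\bar\rho\sigma)$. A finite-index extension of a type III factor is of type III.

**(S2) Conjugates on $L^2(M)$.** Let $J$ be the modular conjugation on $L^2(M)$, and put $j(y)=JyJ$. For every endomorphism $\beta$ of $M$ there is a unitary $U$ on $L^2(M)$ with

$$U\,j(\beta(y))\,U^*=j(y),\qquad UyU^*=\bar\beta(y)\qquad(y\in M).$$

This is Longo's definition of the conjugate sector: choose a unitary $u$ on $L^2(M)$ implementing $\beta$, and take $U=Ju^*J$.

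**(S3) Tensor products.** The endomorphisms $\lambda\otimes\mu^{\rm opp}$, for $\lambda\in\Delta_1$ and $\mu\in\Delta_2$, are irreducible and mutually inequivalent. One sees this by applying slice maps to an intertwiner.

## 3. Proof of the theorem

We begin with an analogue of Dedekind's lemma on the independence of characters.

**Lemma.** *Let $N\subset\mathcal B(H)$ be a factor and $\Delta$ a set of mutually inequivalent irreducible endomorphisms of $N$. Put*
$$X_\lambda=\{\xi\in\mathcal B(H):\ \xi y=\lambda(y)\xi\ \text{ for all }y\in N\}.$$
*Then the multiplication map $\bigoplus_{\lambda\in\Delta}N\odot X_\lambda\to\mathcal B(H)$ is injective.*

*Proof.* Take $\xi_k\in X_{\lambda_k}$, $1\le k\le m$, such that those with the same label $\lambda_k$ are linearly independent. Let $\xi$ be the column with entries $\xi_k$. It suffices to show that
$$I=\{c\in \mathrm{Mat}_m(N):c\xi=0\}$$
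is zero. As $I$ is a σ-weakly closed left ideal, $I=\mathrm{Mat}_m(N)p$ for a unique projection $p$.

For a unitary $u\in N$, the matrix $\Lambda=\operatorname{diag}(\lambda_k(u))$ satisfies $\Lambda\xi=\xi u$. Hence $I\Lambda=I$, and $p$ commutes with $\Lambda$. So $p_{kl}\in\operatorname{Hom}(\lambda_l,\lambda_k)$ is a scalar, and it vanishes unless $\lambda_k=\lambda_l$. Each row of $p\xi=0$ is therefore a scalar relation among linearly independent operators. Thus $p=0$. ∎

### Setup

Let $H=L^2(M)$. Identify $N_2^{\rm opp}$ with $j(N_2)\subset M'$ by $y^{\rm opp}\mapsto j(y^*)$, so that $\mu^{\rm opp}=j\mu j$.

By the Lemma for $\Delta=\{\mathrm{id}\}$, the $*$-algebra $D=\operatorname{span}MM'$ is isomorphic to $M\odot M'$. Its commutant is $\mathbb C$. The subalgebra

$$A_0=\operatorname{span}N_1\,j(N_2)\cong N_1\odot N_2^{\rm opp}$$

is thus both an algebra of operators on $H$ and a σ-weakly dense $*$-subalgebra of $A$. Its action on $H$ will be used only algebraically.

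Let $\Gamma=\{\lambda\otimes\mu^{\rm opp}:\lambda\in\Delta_1,\ \mu\in\Delta_2\}$. For $\rho=\lambda\otimes\mu^{\rm opp}$, let $\tilde\rho$ be the $*$-endomorphism $\alpha^1_\lambda\odot j\alpha^2_\mu j$ of $D$. For $\rho,\sigma,\tau\in\Gamma$, call $t\in\operatorname{Hom}(\tau,\rho\sigma)$ *elementary* if $t=t_1j(t_2)$, where $t_i\in N_i$ intertwines the corresponding endomorphisms of $N_i$. Hypotheses (E1) and (E2) give

$$\tilde\rho|_{A_0}=\rho|_{A_0},\qquad t\,\tilde\tau(z)=\tilde\rho\tilde\sigma(z)\,t\quad(z\in D,\ t\text{ elementary}).\tag{1}$$

By (E2), the injective map $\alpha^i_{\mathrm{id}}$ is idempotent, so $\widetilde{\mathrm{id}}=\mathrm{id}$.

Now define

$$F_\rho=\{\psi\in\mathcal B(H):\ \psi z=\tilde\rho(z)\psi\ \text{ for all }z\in D\},\qquad B_0=\sum_{\rho\in\Gamma}A_0F_\rho ,$$

where products of spaces denote linear spans. Since $D'=\mathbb C$, we have $F_{\mathrm{id}}=\mathbb C$, and $\psi^*\psi=\|\psi\|^2\,1$ for $\psi\in F_\rho$.

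### Step 1. $\dim F_\rho=Z_{\lambda,\mu}$ for $\rho=\lambda\otimes\mu^{\rm opp}$

Put $\alpha=\alpha^1_\lambda$ and $\beta=\alpha^2_\mu$, and take $U$ from (S2). Then $\psi\in F_\rho$ if and only if, for all $y\in M$,

$$(U\psi)\,j(y)=j(y)\,(U\psi),\qquad (U\psi)\,y=\bar\beta\alpha(y)\,(U\psi).$$

The first condition says that $U\psi\in M$. So $UF_\rho=\operatorname{Hom}(\mathrm{id},\bar\beta\alpha)\cong\operatorname{Hom}(\beta,\alpha)$, which has dimension $Z_{\lambda,\mu}$.

### Step 2. $B_0$ is a $*$-algebra

Let $\psi\in F_\rho$ and $\psi'\in F_\sigma$. Since $\psi a=\rho(a)\psi$ for $a\in A_0$, each $A_0F_\rho$ is an $A_0$-bimodule.

*Products.* Decomposing both tensor factors of $\rho\sigma$ gives finitely many elementary isometries $t_e\in\operatorname{Hom}(\tau_e,\rho\sigma)$ with $\sum_e t_et_e^*=1$. By (1), $t_e^*\psi\psi'\in F_{\tau_e}$. Hence
$$\psi\psi'=\sum_e t_e\,(t_e^*\psi\psi')\in B_0.$$

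*Adjoints.* Let $\bar\rho\in\Gamma$ be conjugate to $\rho$. Tensoring solutions for the two factors gives elementary solutions $R,\bar R$ of the equations in (S1). Put $\bar\psi=\psi^*\bar R$. From (1) and $z\psi^*=\psi^*\tilde\rho(z)$ we get

$$\bar\psi z=\psi^*\,\tilde\rho\big(\tilde{\bar\rho}(z)\big)\bar R=\tilde{\bar\rho}(z)\,\bar\psi,\qquad R^*\bar\psi=\psi^*\rho(R^*)\bar R=\psi^*.\tag{2}$$

So $\bar\psi\in F_{\bar\rho}$, and $(A_0F_\rho)^*\subset A_0F_{\bar\rho}$.

### Step 3. The expectation

Fix $\lambda\in\Delta_1$. By the Lemma for $j(N_2)$, multiplication embeds $\bigoplus_\mu j(N_2)\odot F_{\lambda\otimes\mu^{\rm opp}}$ in $\mathcal B(H)$. The image lies in $X_\lambda$, because $j(N_2)$ commutes with $N_1$. The Lemma for $N_1$ now shows that $\bigoplus_\rho A_0\odot F_\rho\to\mathcal B(H)$ is injective. In particular,

$$B_0=\bigoplus_{\rho\in\Gamma}A_0F_\rho .$$

Let $E:B_0\to A_0$ be the projection onto the summand $\rho=\mathrm{id}$. By Step 2, $E$ is a unital, $*$-preserving $A_0$-bimodule map.

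### Step 4. An orthonormal basis

For $\psi\in F_\rho$, $\psi'\in F_\sigma$ and $a\in A_0$, we have $\psi\psi'^*\sigma(a)=\rho(a)\psi\psi'^*$. Apply $E$ and use the density of $A_0$ in $A$. This gives $E(\psi\psi'^*)\in\operatorname{Hom}(\sigma,\rho)$. By (S3), this element is zero for $\rho\ne\sigma$ and a scalar for $\rho=\sigma$.

If $\psi\neq0$, then $\bar\psi\ne0$ by (2), and

$$\bar R^*E(\psi\psi^*)\bar R=E(\bar\psi^*\bar\psi)=\|\bar\psi\|^2>0 .$$

So $E(\psi\psi'^*)$ is an inner product on each $F_\rho$. Choose an orthonormal basis of each $F_\rho$, and list all these vectors as $\psi_0=1,\psi_1,\dots,\psi_n$, with $\psi_i\in F_{\rho_i}$. Then $E(\psi_i\psi_k^*)=\delta_{ik}$.

### Step 5. The subfactor

Choose isometries $W_0,\dots,W_n\in N_1\subset A_0$ with orthogonal ranges and $\sum_iW_iW_i^*=1$. Put

$$\theta=\sum_iW_i\,\rho_i(\cdot)\,W_i^*\in\operatorname{End}(A),\qquad v=\sum_iW_i\psi_i\in B_0,\qquad w=W_0 .$$

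By Step 1, $\theta\simeq\bigoplus Z_{\lambda,\mu}\,\lambda\otimes\mu^{\rm opp}$ and $\operatorname{Hom}(\mathrm{id},\theta)=\mathbb Cw$. Since $\psi_i=W_i^*v$, we have

$$B_0=A_0v,\qquad w^*v=1,\qquad E(vv^*)=1,\qquad va=\theta(a)v\quad(a\in A_0).$$

Thus every $b\in B_0$ equals $av$ for a unique $a\in A_0$, namely $a=E(bv^*)$. In particular, $\kappa(b):=E(vbv^*)$ is the unique element of $A_0$ with

$$vb=\kappa(b)\,v.\tag{3}$$

By uniqueness, $\kappa:B_0\to A_0$ is multiplicative and agrees with $\theta$ on $A_0$. By its formula, it preserves adjoints.

**Let $B$ be the σ-weak closure of $\kappa(B_0)$ in $A$.** As $\theta$ is normal, $\theta(A)\subset B\subset A$. The element $x=\kappa(v)\in B$ satisfies

$$xc=\theta(c)x\quad(c\in B),\qquad\theta(w^*)x=1,\qquad w^*x=1.\tag{4}$$

For the first relation, apply $\kappa$ to (3) and use the normality of $\theta$. For the second, apply $\kappa$ to $w^*v=1$. The third is $w^*x=E(w^*v\,vv^*)=E(vv^*)=1$.

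If $c\in\theta(A)'\cap B$, then $w^*c\in\operatorname{Hom}(\theta,\mathrm{id})=\mathbb Cw^*$. By (4),

$$c=\theta(w^*)xc=\theta(w^*c)x\in\mathbb C .$$

So $\theta(A)\subset B$ is irreducible, and $B$ is an infinite factor.

Let $\iota:A\to B$ be the map $\theta$, and let $\bar\iota:B\to A$ be the inclusion. Then $w\in\operatorname{Hom}(\mathrm{id}_A,\bar\iota\iota)$. Relations (4) say that $x\in\operatorname{Hom}(\mathrm{id}_B,\iota\bar\iota)$ and that $(R,\bar R)=(w,x)$ solves the equations in (S1). Hence $\iota$ has finite index, $B$ is of type III, and $\bar\iota$ is conjugate to $\iota$. The dual canonical endomorphism is $\bar\iota\iota=\theta$. This proves the theorem. ∎

## 4. Supplement: Rehren's Q-system and locality

The application to conformal field theory in [R] also uses a commutativity property of the particular isometry $w_1\in\operatorname{Hom}(\theta,\theta^2)$ defined there. We recover both $w_1$ and this property. Nothing in this section is needed for the theorem.

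Write $d(\beta)$ for the dimension and $\Phi_\beta$ for the standard left inverse of $\beta$. Left inverses are multiplicative under composition. They also have the trace property $d(\beta)\Phi_\beta(s^*t)=d(\gamma)\Phi_\gamma(ts^*)$ for $s,t\in\operatorname{Hom}(\beta,\gamma)$ [LRo].

We also use standard implementations; see [GL, Appendix A], and [M, §2.1] for this normalization. To each endomorphism $\beta$ of $M$ of finite dimension they assign an operator $u_\beta$ on $H$ commuting with $J$. For $y\in M$ and $t\in\operatorname{Hom}(\beta,\gamma)$,

$$u_\beta y=\beta(y)u_\beta,\quad u_\beta^*yu_\beta=d(\beta)\Phi_\beta(y),\quad u_\beta u_\gamma=u_{\beta\gamma},\quad j(t^*)u_\gamma=t\,u_\beta.\tag{5}$$

As in [R], let the indices $l,m,n$ carry the sectors $(\lambda_1,\lambda_2)$, $(\mu_1,\mu_2)$, $(\nu_1,\nu_2)$. Let $\phi_l$ run through bases of the spaces $\operatorname{Hom}(\alpha^1_{\lambda_1},\alpha^2_{\lambda_2})$ that are orthonormal for $\Phi_{\alpha^1_{\lambda_1}}(\phi^*\phi')$, with $\phi_0=1$. The symbol $\times$ denotes the monoidal product of intertwiners.

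**Proposition.**

(a) *In Step 4 one may take $\psi_l=d(\lambda_2)^{1/2}\,\phi_l^*\,u_{\alpha^2_{\lambda_2}}$. Then $x=d(\theta)^{1/2}w_1$, where $w_1$ is the isometry of [R, §3].*

(b) *Suppose that the systems have unitary braidings $\varepsilon_1,\varepsilon_2$ such that, for all $l,m$,*
$$\text{(E3)}\qquad(\phi_m\times\phi_l)\,\varepsilon_1(\lambda_1,\mu_1)=\varepsilon_2(\lambda_2,\mu_2)\,(\phi_l\times\phi_m).$$
*Then the induced braiding satisfies $\varepsilon(\theta,\theta)x=x$.*

*Proof.* (a) Begin with any basis from Step 4. Since $\iota$ is irreducible, $\Phi_{\bar\iota}=x^*\theta(\cdot)x/\|x\|^2$. On $\operatorname{Hom}(\theta,\theta)$ this map is scalar-valued, so it equals $\Phi_\theta$ there. For $\rho_i=\rho_k$, the scalar $\psi_i^*\psi_k$ is therefore

$$\kappa(v^*W_iW_k^*v)=\|x\|^2\,\Phi_\theta(W_iW_k^*)=\delta_{ik}\,\|x\|^2\,d(\rho_i)/d(\theta).$$

Taking $i=k=0$ gives $\|x\|^2=d(\theta)$. It follows that $\psi'^*\psi=d(\rho)E(\psi\psi'^*)$ on $F_\rho$.

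Next, $d(\alpha^i_\lambda)=d(\lambda)$, because a finite fusion ring has only one positive character. By (5), the proposed $\psi_l$ lie in $F_{\rho_l}$. By (5) and the trace property, they satisfy $\psi_l^*\psi_{l'}=d(\lambda_1)d(\lambda_2)\delta_{ll'}$ within each such space. By Step 1 they form orthonormal bases.

Relations (5) also give

$$\psi_l\psi_m=\big(d(\lambda_2)d(\mu_2)\big)^{1/2}\,(\phi_l\times\phi_m)^*\,u_{\alpha^2_{\lambda_2}\alpha^2_{\mu_2}}.\tag{6}$$

Let $t=t_1j(t_2)$ with $t_i\in\operatorname{Hom}(\nu_i,\lambda_i\mu_i)$. Use the last relation in (5), and expand in the $\phi_n^*$ with sectors $(\nu_1,\nu_2)$:

$$t^*\psi_l\psi_m=\sum_n\sqrt{\frac{d(\lambda_2)d(\mu_2)}{d(\nu_2)}}\;\Phi_{\alpha^1_{\nu_1}}\!\big(t_1^*(\phi_l\times\phi_m)^*t_2\,\phi_n\big)\;\psi_n .$$

These coefficients are $d(\theta)^{1/2}\zeta^n_{lm,t}$, where the $\zeta$ are Rehren's coefficients. His isometry is
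$$w_1=\sum_{l,m,n,t}\zeta^n_{lm,t}\,(W_l\times W_m)\,t\,W_n^*,$$
with $t_1,t_2$ running through orthonormal bases of isometries. Hence

$$xv=v^2=\sum_{l,m}(W_l\times W_m)\,\psi_l\psi_m=d(\theta)^{1/2}\,w_1v .$$

Uniqueness of the coefficient of $v$ proves (a).

(b) Abbreviate $\varepsilon_i=\varepsilon_i(\lambda_i,\mu_i)$. The induced braiding is
$$\varepsilon(\theta,\theta)=\sum_{l,m}(W_m\times W_l)\,\varepsilon_1j(\varepsilon_2)\,(W_l\times W_m)^*\in A_0.$$
Decomposing $\lambda_2\mu_2$ and using (E2) shows that $\varepsilon_2\in\operatorname{Hom}(\alpha^2_{\lambda_2}\alpha^2_{\mu_2},\alpha^2_{\mu_2}\alpha^2_{\lambda_2})$. By (5), (6) and (E3),

$$\varepsilon_1j(\varepsilon_2)\,\psi_l\psi_m=\big(d(\lambda_2)d(\mu_2)\big)^{1/2}\,\varepsilon_1(\phi_l\times\phi_m)^*\varepsilon_2^*\;u_{\alpha^2_{\mu_2}\alpha^2_{\lambda_2}}=\psi_m\psi_l .$$

So $\varepsilon(\theta,\theta)v^2=v^2$. Since $v^2=xv$, we conclude that $\varepsilon(\theta,\theta)x=x$. ∎

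Part (b) is [R, Proposition 1.5].
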